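\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Maximal Acceleration Corrections to the\\
       Lamb Shift without a Cut--off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The level shifts of one--electron atoms in Caianiello's model are obtained
from the Dirac equation with no cut--off, no expansion of the conformal
factor and an explicit bound on all higher orders. For the maximal
acceleration ${\cal A}_m=2mc^3/\hbar$ the $S$ levels move by terms of order
$(Z\alpha)^{9/2}mc^2$, rather than $(Z\alpha)^6mc^2$, and $2S$ falls below
$2P$ in hydrogen, deuterium and He$^+$. The model is therefore excluded by
experiment. A wall that keeps the electron out of the region of excessive
acceleration does not save it. Without such a wall, recent data exclude every
maximal acceleration from ${\cal A}_m$ to
$4700\,{\cal A}_m\simeq2\cdot10^{33}$ m\,s$^{-2}$, whatever the radial
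profile of the proton charge.
\end{abstract}

This paper determines, free of any cut--off, the level shifts that a maximal
acceleration (MA) produces in one--electron atoms. The framework is the model
of Caianiello and co--workers \cite{CAI}, in which a particle of proper
acceleration $a$ sees the metric
\begin{equation}\label{metric}
d\tilde s^2=\sigma^2ds^2,\qquad
\sigma=\left(1-\frac{a^2}{{\cal A}^2}\right)^{1/2}.
\end{equation}
Caianiello's value of ${\cal A}$ is ${\cal A}_m=2mc^3/\hbar$, or
$4.66\cdot10^{29}$ m\,s$^{-2}$ for the electron. Larger values have also been
proposed, among them a few times $10^{31}$ m\,s$^{-2}$ in classical theories
of the electron \cite{CAL,TOR} and the Planck acceleration. Any
${\cal A}\ge{\cal A}_m$ is therefore allowed here.

The many applications of (\ref{metric}) are reviewed in \cite{REV}. Tests with
accelerated clocks fall far short of ${\cal A}_m$. Stored muons give lower
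limits of order $10^{19}$ m\,s$^{-2}$ \cite{SCH} and M\"ossbauer spectroscopy
of order $10^{21}$ m\,s$^{-2}$ \cite{POT}. A recent study of the muon lifetime
finds Caianiello's value beyond the reach of planned facilities \cite{TOR}.

Lambiase, Papini and Scarpetta \cite{LPS0,LPS} recognized that the Lamb shift
is a much more sensitive probe. They expanded $\sigma$, obtained a potential
proportional to $r^{-4}$, and cut off its divergent expectation value at the
Bohr radius. This gave a correction of $+10.46$ kHz to the $2S-2P$ interval of
hydrogen, compatible with the data of the time. A later calculation with Dirac
wave functions, extended to muonic hydrogen, kept the cut--off \cite{CHE}. The
reason offered for it is that the electron seldom comes close to the nucleus.
That small probability, however, is already contained in the expectation
value. The divergence itself arises only from the expansion, since $\sigma$ is
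bounded. It is shown below that the discarded region supplies almost the whole
effect.

The physical assumptions of \cite{LPS} are retained. The nucleus is static,
$a$ is the classical acceleration in its electric field, and the MA shift is
added to the prediction of quantum electrodynamics (QED). In units
$\hbar=c=m=1$ the Dirac equation is \cite{LPS}
\begin{equation}\label{dirac}
\left[i\gamma^\mu(\partial_\mu+ieA_\mu)
+\tfrac32\,i\gamma^\mu(\ln\sigma)_{,\mu}-\sigma\right]\psi=0 .
\end{equation}
The standard conformal rescaling $\psi=\sigma^{-3/2}\Psi$ removes the second
term exactly. What remains is a Hermitian problem with a position--dependent
mass $\sigma$.

The nucleus may have any spherical, non--negative charge density. Let $q(r)$
be the fraction of its charge within the radius $r$, and put $\zeta=Z\alpha$.
The potential energy is $-U(r)$, with $0\le U\le\zeta/r$, and
$a=\zeta q/r^2$. Hence
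\begin{equation}\label{sdef}
s(r)\equiv1-\sigma=1-\left(1-\frac{r_0^4q^2}{r^4}\right)^{1/2},
\qquad r_0=\left(\frac{\zeta}{{\cal A}}\right)^{1/2}.
\end{equation}
For ${\cal A}={\cal A}_m$ one has $r_0^2=\zeta/2$, that is
$r_0=23.3\sqrt Z$ fm. The radial components $G/r$ and $F/r$ of $\Psi$ obey
\begin{equation}\label{radial}
\partial G\equiv G'+\frac{\kappa}{r}G=(E+U+\sigma)F,\qquad
F'-\frac{\kappa}{r}F=(\sigma-U-E)G .
\end{equation}

The model does not say what happens where $a>{\cal A}$. This region, which
lies within $r<r_0$, will be called the core. The case of an impenetrable core
is treated in item {\it c)} below. Everywhere else (\ref{radial}) is taken to
hold in the core with an {\it arbitrary} function $0\le\sigma(r)\le1$. Then
$0\le s\le\bar s$, where $\bar s$ refers to a point nucleus with $\sigma=0$ in
the core. An integration by parts and the substitution
$r=r_0(1-\sigma^2)^{-1/4}$ give
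\begin{equation}\label{moments}
\int_0^\infty r^p\,\bar s\,dr
=\frac{r_0^{p+1}}{p+1}\int_0^1\frac{d\sigma}{(1-\sigma^2)^{(p+1)/4}}
=\frac{r_0^{p+1}}{2(p+1)}\,B\!\left(\frac12,\frac{3-p}{4}\right).
\end{equation}
For $p=0,1,2$ these moments are $1.198\,r_0$, $\pi r_0^2/4$ and $Cr_0^3$,
where $C=\Gamma(1/4)^2/(6\sqrt{2\pi})=0.8740$.

Near the core $s$ is as large as the rest energy, so that first--order
perturbation theory needs justification. An inequality for the exact
eigenvalue will be derived instead. Unless otherwise marked, integrals run
over $0<r<\infty$. Elimination of $F$ from (\ref{radial}) leads to the form
\begin{equation}\label{form}
Q_E[G]=\int\left[\frac{(\partial G)^2}{E+U+\sigma}+(\sigma-U-E)G^2\right],
\qquad 0<E<1,
\end{equation}
defined by completion from smooth functions of compact support. The min--max
principle for Dirac operators \cite{DES} states the following, provided that
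$Q_E\ge0$ for some $E>0$. At given $\kappa$, the $k$-th eigenvalue in $(0,1)$
is $\ge E$ if and only if $Q_E\ge0$ on a subspace of codimension $k-1$. It is
$\le E$ if and only if $Q_E\le0$ on a subspace of dimension $k$. For $s=0$ it
is known that $Q_E\ge0$ when $E\le(1-\zeta^2)^{1/2}$ \cite{DES}.

Take $Z\le2$ and a level with $n\le6$, whose index is $k=n-l$. For $s=0$ let
its energy be $E_0=1-\lambda$ and its wave function $(G_0,F_0)$, with
$\int G_0^2=1$. Set
\begin{equation}
D=2-\lambda+U,\qquad
N[G]=\int\left[\frac{(\partial G)^2}{D}+\lambda G^2\right].
\end{equation}
The unperturbed form at $E_0$ is $Q^0[G]=N[G]-\int UG^2$. With $N$ as scalar
product, $\int UG^2$ defines a bounded self--adjoint operator $K$, and
$KG_0=G_0$.

The rest of the spectrum of $K$ is located by rescaling the potential. Put
$\nu=n+2$. By Bohr's formula, the level $n+1$ in the potential $tU$ lies above
$E_0$ for $t=\nu/(\nu-1)$, because $n(n+2)<(n+1)^2$. The level $n-1$, if it
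exists, lies below $E_0$ for $t=\nu/(\nu+1)$, because $n(n+2)>(n-1)(n+3)$. The
margins in binding energy are at least $4\%$, whereas relativistic and nuclear
size corrections are below $0.1\%$. The form belonging to $tU$ at $E_0$ is at
most $N-t\int UG^2$ for $t>1$, and at least this for $t<1$. Therefore
$K\le1-1/\nu$ on a subspace of codimension $k$, and $K\ge1+1/\nu$ on one of
dimension $k-1$. It follows that the orthogonal complement of $G_0$ splits
into spectral subspaces ${\cal H}_\pm$ of $K$ with
\begin{equation}\label{gap}
\pm Q^0[h]\ge N[h]/\nu\quad(h\in{\cal H}_\pm),\qquad \dim{\cal H}_-=k-1 .
\end{equation}

Two pointwise estimates are also needed. Integrate
$(r^\kappa h)'=r^\kappa\partial h$ from infinity if $\kappa<0$, and from zero
if $\kappa>0$. The Schwarz inequality and $D\le2+\zeta/r$ give
$h^2\le(2r+\zeta/2)N[h]$ for every $h$.

Next let $h\in{\cal H}_-$ and $f=\partial h/D$. The definition of $K$ implies
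$f'-\kappa f/r=\lambda h-U\tilde h$, where $\tilde h=K^{-1}h$ and
$\int U\tilde h^2\le N[h]$. Integrate this equation from zero if $\kappa<0$,
and from infinity if $\kappa>0$. The homogeneous solution $r^\kappa$ is absent
because $f$ is square integrable. The Schwarz inequality now gives
$|f|\le(\sqrt{\lambda r}+\sqrt{\zeta/2}\,)N[h]^{1/2}$, and so
$f^2\le(2r+\zeta)N[h]$. In terms of $b=\int(2r+\zeta)s$,
\begin{equation}\label{small}
\int sh^2\le bN[h]\quad(\text{all }h),\qquad
\int sf^2\le bN[h]\quad(h\in{\cal H}_-).
\end{equation}

The proviso of the min--max principle can now be checked for $s\ne0$. Let
$N'\ge N$ denote $N$ with $\lambda$ replaced by $1/2$. Positivity for the
potential $3U/2$ gives $\int UG^2\le\frac23N'[G]$. Hence
$Q_{1/2}\ge(\frac13-b)N'$, which is non--negative for the values of $b$ that
occur below.

Define
\begin{equation}\label{defs}
\begin{gathered}
X=\int sG_0^2,\qquad Y=\int sF_0^2,\qquad \rho=\int F_0^2,\\
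\Delta=X+12Y,\qquad
\epsilon=\nu\left(2b+\frac{16\Delta}{\lambda}\right)+24\rho,
\end{gathered}
\end{equation}
and suppose that $\epsilon\le1/8$. For $E=E_0-d$ and $G=G_0+h$ one has,
exactly,
\begin{equation}\label{exact}
Q_E[G]=Q^0[h]+\int(d-s)G^2+\int\frac{D\,(s+d)}{D-s-d}\,(F_0+f)^2 .
\end{equation}
Let $|d|\le2\Delta$, $x=N[h]^{1/2}$ and $y=\sqrt{bX}+|d|/\sqrt\lambda$. Then
$\int h^2\le x^2/\lambda$, $\int f^2\le x^2$, $0<D/(D-s-d)\le3$ and
$4b+5|d|/\lambda\le1/(4\nu)$. Moreover
\begin{equation}\label{square}
2xy-\frac{3x^2}{4\nu}\le\frac43\nu y^2
\le\nu\left(2bX+\frac{4d^2}{\lambda}\right)\le(\epsilon-24\rho)\Delta .
\end{equation}

Choose first $d=X+\epsilon\Delta$ and $h\in{\cal H}_+$. The last term of
(\ref{exact}) is non--negative, and (\ref{gap}), (\ref{small}) and
(\ref{square}) give
\[
Q_E[G]\ge d-X-2xy+\left(\frac1\nu-b\right)x^2\ge0 .
\]
Choose next $d=X-12Y-\epsilon\Delta$ and $h\in{\cal H}_-$. With
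$(F_0+f)^2\le4F_0^2+\frac43f^2$ the same relations give
\[
Q_E[G]\le d-X+12Y+12|d|\rho+2xy
-\left(\frac1\nu-4b-\frac{5|d|}{\lambda}\right)x^2\le0 .
\]
By homogeneity and continuity, the first inequality holds on the span of $G_0$
and ${\cal H}_+$, which has codimension $k-1$. The second holds on the span of
$G_0$ and ${\cal H}_-$, which has dimension $k$. The exact shift
$\delta{\cal E}$ of the Dirac eigenvalue therefore satisfies
\begin{equation}\label{main}
-X-\epsilon\Delta\;\le\;\delta{\cal E}\;\le\;-X+12Y+\epsilon\Delta .
\end{equation}

Only unperturbed wave functions enter (\ref{main}). For $S$ states at
$r\ll1/\zeta$, Eqs.~(\ref{radial}) give $|F_0/G_0|\lesssim\zeta/2$ and
$|[\ln(G_0/r)]'|\lesssim\zeta+\zeta^2/(2r)$ for any nucleus. Thus
$Y\lesssim\zeta^2X/4$, and $G_0^2\simeq4\zeta^3r^2/n^3$ in the region that
dominates $X$. The result is
\begin{equation}\label{contact}
\delta{\cal E}_{nS}=-\frac{4\zeta^3}{n^3}\,I,\qquad I=\int r^2s\,dr .
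\end{equation}
Its relative error consists of $\epsilon$ and of the variation of $G_0/r$. The
latter is about $(2\zeta\ell+\zeta^2)\ln(1/\zeta\ell)$, where $\ell$ is the
larger of $r_0$ and the nuclear radius. For $P$ states, $X$ and $Y$ are
smaller than (\ref{contact}) by factors of order $\zeta\ell$ and $\zeta^2$.

For all ${\cal A}\ge{\cal A}_m$, Eq.~(\ref{moments}) gives $b<0.0063$ at $Z=1$
and $b<0.0130$ at $Z=2$. Also $\Delta/\lambda\lesssim8\zeta I/n$ and
$\rho\simeq\zeta^2/(4n^2)$. In hydrogen and deuterium this makes
$\epsilon<0.051$ for $n\le2$ and $\epsilon<0.11$ for $n\le6$. In He$^+$ it
makes $\epsilon<0.11$ for $n\le2$. The condition $\epsilon\le1/8$ is met in
each case. The consequences are as follows.

{\it a) Lamb shifts of Hydrogen, Deuterium and He$^+$ for
${\cal A}={\cal A}_m$}. The nucleus lies well inside $r_0$. The exterior
contributes $(C-\frac13)r_0^3$ to $I$, and the sphere $r<r_0$ between zero and
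$r_0^3/3$. In ordinary units (\ref{contact}) becomes
\begin{equation}\label{closed}
\delta{\cal E}_{nS}=
-\left[\frac{\Gamma(1/4)^2}{6\sqrt\pi}-\frac{\sqrt2}{3}\,\bar\sigma\right]
\frac{(Z\alpha)^{9/2}}{n^3}\,mc^2 ,
\end{equation}
where $\bar\sigma$ is the volume average of $\sigma$ over $r<r_0$. The bracket
lies between $0.765$ and $1.236$. The total error is $6\%$ for $Z=1$ and
$13\%$ for $Z=2$ when $n\le2$. For $2P_{1/2}$ one finds $X\simeq\zeta^6/192$
and $Y\simeq3\zeta^5I/32$, so by (\ref{main}) its shift is less than $10^{-3}$
of that of $2S$.

The values are listed in Table I. In hydrogen the correction to $2S-2P$
exceeds that of \cite{LPS} by five orders of magnitude and has the opposite
sign. The $2S$ level would lie at least $1.6$ GHz {\it below} $2P_{1/2}$ in
hydrogen and deuterium, and at least $42$ GHz below it in He$^+$. A proton
radius above $100$ fm would be needed to compensate.

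The conflict does not rest on the neighbourhood of the core. Distances beyond
the Compton wavelength, where $s<7\cdot10^{-6}$, contribute by themselves
\[
-\frac{\alpha^6mc^2}{64}
\left[\frac4\alpha-3+8(\gamma_E+\ln\alpha)\right]=-149\ \text{MHz}
\]
to the $2S$ level of hydrogen, $\gamma_E$ being Euler's constant.

{\it b) Ground state Lamb shift $L_{1S}$ in Hydrogen}. The best values of
$L_{1S}$ come from combining the $1S-2S$ interval with an interval that ends
on a third level $nl$, so as to eliminate the Rydberg constant. Additional
level shifts change the inferred $L_{1S}$ by
\begin{equation}\label{dL}
\delta L[nl]=\frac{\delta{\cal E}_{nl}-(1+w)\,\delta{\cal E}_{2S}
+w\,\delta{\cal E}_{1S}}{\delta_{l0}\,n^{-3}+(7w-1)/8},
\qquad w=\frac13\left(1-\frac4{n^2}\right).
\end{equation}
For shifts of the form (\ref{contact}) this equals $\delta{\cal E}_{1S}$. Such
shifts imitate the nuclear size term $2\zeta^4r_N^2/(3n^3)$, with an apparent
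change
\begin{equation}\label{radius}
\delta r^2=-6I/\zeta
\end{equation}
of the mean square radius $r_N^2$. In hydrogen, $1$ fm$^2$ corresponds to
$1.56$ MHz in $L_{1S}$.

The $2S-6P$ measurement \cite{MAI} gives $L_{1S}=8\,172\,744.1(3.6)$ kHz. QED,
with the proton radius $r_p=0.84060(39)$ fm from muonic hydrogen \cite{MUH},
gives $8\,172\,744.1(1.7)$ kHz \cite{MAI}. The difference is $0.0(4.0)$ kHz.
The shifts of \cite{LPS}, $-325$ kHz for $1S$ and $-23$ kHz for $2S$, give
$\delta L[6P]\simeq-0.5$ MHz. Thus the model fails today even if the cut--off
is kept (Table II).

{\it c) Impenetrable core}. One may object that the electron should never
enter the region where $a>{\cal A}_m$. An impenetrable shell does appear when
the model is applied to the Schwarzschild field \cite{FEO}. Let the electron
then be confined to $r>r_0$. A boundary condition that conserves probability,
angular momentum and parity reads $F(r_0)=\tau G(r_0)$ in each partial wave,
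with $\tau$ a real constant or infinite. Only $S$ levels will be used, so a
single $\tau$ enters. Eq.~(\ref{main}) does not cover this case, and errors
are controlled here by their order in $\zeta$.

A generic $\tau$ gives the $S$ series a common quantum defect $1-u$, with
$u>0$. The ratio of the $2S-3S$ and $1S-2S$ intervals is then
$u^2(2u+3)/[(u+2)^2(2u+1)]$, which increases strictly with $u$. The measured
ratio thus forces $\tau$ to be tuned so that the defect cancels. It remains to
find the small shifts that survive.

Normalize now $G(r_0)=G_0(r_0)=1$ and put $\tau_n=F_0(r_0)$. Integration of
$(G_0F-F_0G)'$ with the help of (\ref{radial}) yields the identity
\begin{equation}\label{wronski}
\delta{\cal E}_{nS}\int_{r_0}^\infty(GG_0+FF_0)
=\tau-\tau_n-\int_{r_0}^\infty s\,(GG_0-FF_0).
\end{equation}
The tuned $\tau$ is of order $r_0$, so $G$ departs from $G_0$ by relative
terms $O(r_0^2)=O(\zeta)$. To this accuracy the integral on the left is
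$n^3/(4\zeta^3r_0^2)$.

Subtracting the identity for $n=1$ eliminates $\tau$. At small $r$ the second
of Eqs.~(\ref{radial}) shows that the leading $n$--dependent part of $F_0/G_0$
is $\lambda r/3$. Hence $\tau_1-\tau_n=\zeta^2r_0(1-n^{-2})/6$. The energies
of two levels differ by $O(\zeta^2)$, so for $r\ll1/\zeta$ their products
$GG_0-FF_0\simeq(r/r_0)^2$ differ by a relative amount $O(\zeta^2r^2)$. The
subtracted integrand is therefore uniformly $O(\zeta^2r_0^2)$. Its integral
comes from $r\sim1/\zeta$, where $s=r_0^4/(2r^4)$ and Schr\"odinger wave
functions apply. The required difference of expectation values is finite and
known \cite{JCP}:
\[
n^3\langle r^{-4}\rangle_{nS}-\langle r^{-4}\rangle_{1S}
=8\zeta^4\,[g(n)-g(1)],\qquad
g(n)=\frac{\Gamma'(n)}{\Gamma(n)}-\ln n+\frac1{2n}+\frac1{6n^2}.
\]
Up to relative corrections $O(\zeta)$ one obtains
\begin{equation}\label{wall}
\delta{\cal E}_{nS}=\frac1{n^3}
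\left[c_0-\zeta^6g(n)-\frac{2\zeta^5r_0^3}{3n^2}\right],
\end{equation}
where $\tau$ appears only in the constant $c_0$.

In hydrogen $\zeta^6$ and $2\zeta^5r_0^3/3$ amount to $18\,658$ kHz and $376$
kHz. The last two terms of (\ref{wall}) shift the levels $n=1,2,3$ by $-2045$,
$-61.4$ and $-8.0$ kHz, and those with $n\ge8$ by less than $0.1$ kHz. From
(\ref{dL}), $\delta L[nS]-c_0$ is $-4.24$, $-3.71$ and $-3.67$ MHz for $n=3$,
$8$ and $10$. The value of $r_p^2$ inferred from the levels $8S$ to $10S$ must
then exceed that inferred from $3S$ by $0.33$ to $0.36$ fm$^2$. This
prediction is independent of $\tau$, of the true proton radius and of muonic
data.

The measured radii are $0.8433(31)$ fm \cite{BUL} and $0.8482(38)$ fm
\cite{GRI}, respectively. Their squares differ by $-0.008(8)$ fm$^2$, some
forty standard deviations from the prediction. No choice of $\tau$ is
compatible with experiment.

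{\it d) Larger values of ${\cal A}$}. When $a\ll{\cal A}$ even inside the
nucleus, there is no core and $I=\frac12r_0^4\int q^2r^{-2}$. The
electrostatic self--energy of the nucleus is
$W=\frac12Z^2\alpha\int q^2r^{-2}$. In ordinary units (\ref{radius}) becomes
\begin{equation}\label{self}
\delta r^2=-\frac{6W}{Zmc^2}\left(\frac{c^2}{{\cal A}}\right)^2 .
\end{equation}
The MA acts here as an electric polarizability of the electron. The same
integral is familiar from the polarizability term in neutron--nucleus
scattering \cite{THA}.

The data of item {\it b)} constrain the difference between the values of
$\delta r^2$ for the electron and the muon. A deviation of $12$ kHz, or three
standard deviations, will be allowed. This accommodates the $95\%$ interval
together with a revision of the two--loop self--energy \cite{YER}, whose size
is about one standard deviation \cite{MAI}. Thus
\begin{equation}\label{data}
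|\delta r_e^2-\delta r_\mu^2|<0.0077\ \text{fm}^2 .
\end{equation}

Assume that the MA of the muon is not smaller than that of the electron, as is
the case if it is universal or proportional to the mass. The muon's $r_0^2$ is
then smaller at least by the factor $m/m_\mu$. In (\ref{radius}), $\zeta$
stands for the length $\alpha\hbar/mc$, which is $2.818$ fm for the electron
and smaller by $m/m_\mu$ for the muon. The bound $s\le\bar s$ for the muon,
with $C(m/m_\mu)^{1/2}<0.061$, turns (\ref{data}) into a condition on the
electron alone:
\begin{equation}\label{cond}
I-0.061\,r_0^3<0.0037\ \text{fm}^3 .
\end{equation}

A lower bound on $I$ requires no knowledge of the proton beyond
$r_p\le0.9$ fm. Whatever happens in the core,
$I\ge\frac12r_0^4\int_{r_0}^\infty q^2r^{-2}$. The following argument adapts
the classical fact that a uniform sphere has the least electrostatic energy at
given mean square radius. Let $R^2=\frac53(0.9\ \text{fm})^2$ and
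$q_*=\min(1,r^3/R^3)$. Since $r_p^2=\int2r(1-q)$, one has
$\int2r(q-q_*)\ge0$. Also
\[
\frac{q^2-q_*^2}{r^2}\ge\frac{2q_*(q-q_*)}{r^2}\ge\frac{2r(q-q_*)}{R^3}.
\]
The last step is an equality for $r\le R$ and follows from $q\le1$ for $r>R$.
For $r_0\le R$, integration gives
\[
\int_{r_0}^\infty\frac{q^2}{r^2}\ge
\frac6{5R}-\frac{r_0^5}{5R^6}-\frac1{R^3}\int_0^{r_0}2r(1-q_*)
\ge\frac6{5R}-\frac{r_0^2}{R^3}.
\]
For $r_0\ge R$, the inequalities $q^2\ge1-2(1-q)$ and $r^{-2}\le r/r_0^3$ show
that the same integral is at least $1/r_0-3R^2/(5r_0^3)\ge2/(5r_0)$. Therefore
\begin{equation}\label{lower}
I\ge\frac{r_0^4}{2R}\left(\frac65-\frac{r_0^2}{R^2}\right)\quad(r_0\le R),
\qquad I\ge\frac{r_0^3}{5}\quad(r_0\ge R).
\end{equation}

For $R\le r_0\le23.3$ fm the left side of (\ref{cond}) exceeds $0.1$ fm$^3$,
even after the errors of (\ref{contact}) are carried through (\ref{dL}). For
$r_0\le R$ one has $\epsilon<10^{-3}$. Between $r_0=0.34$ fm and $r_0=R$, the
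lower bound that (\ref{lower}) places on the left side of (\ref{cond}) first
rises and then falls. Its values at the two ends are $0.0040$ and $0.061$
fm$^3$. Condition (\ref{cond}) thus requires $r_0<0.34$ fm, or
\begin{equation}\label{bound}
{\cal A}>4700\,{\cal A}_m\simeq2\cdot10^{33}\ \text{m\,s}^{-2}.
\end{equation}
For a proton with the usual dipole form factor,
$\int q^2r^{-2}=5\sqrt{12}/(16r_p)$ and $W=0.93$ MeV. Eqs.~(\ref{self}) and
(\ref{data}) then raise the limit to $3.3\cdot10^{33}$ m\,s$^{-2}$.

{\it e) $2S-2P$ Lamb shift for muonic Hydrogen}. With
${\cal A}=2m_\mu c^3/\hbar$ one has $r_0=0.11$ fm. For a dipole proton
$a/{\cal A}$ then stays below $0.02$, and (\ref{self}) applies to within a few
percent. It gives $\delta r_\mu^2=-0.046$ fm$^2$. With the size coefficient
$5.2$ meV/fm$^2$ \cite{MUH}, the $2S$ level moves by $-0.24$ meV relative to
$2P$. This replaces the value $+0.39$ meV of \cite{CHE}. It exceeds the limit
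(\ref{data}) sixfold. Caianiello's value is thus excluded for the muon as
well, unless the MA of the electron is adjusted to produce the same apparent
change of radius.

In conclusion, the MA corrections to the Lamb shift need no cut--off. They are
enclosed by (\ref{main}) and given in closed form by (\ref{closed}) and
(\ref{self}). For ${\cal A}={\cal A}_m$ they reverse the order of the $2S$ and
$2P_{1/2}$ levels. If the core is made impenetrable, they leave a pattern of
$S$ levels that is not observed. For a penetrable or absent core, the excluded
range extends up to (\ref{bound}). It includes the values suggested by
classical electron theories and reaches more than eleven orders of magnitude
beyond the M\"ossbauer limit. These statements concern Eq.~(\ref{dirac}) with
the classical Coulomb acceleration. They do not address other ways of
introducing a MA into quantum theory, and they leave a MA at the Planck scale
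unconstrained.

\newpage

\begin{center}
Table I. Lamb shifts and MA corrections for ${\cal A}={\cal A}_m$\\[2mm]
\begin{tabular}{lcccc}\hline
 & {\it Experiment}$^a$ & MA, Ref.~\cite{LPS} & MA, Eq.~(\ref{closed})$^b$
 & {\it Error}\\
 & (GHz) & (kHz) & (GHz) & \\ \hline
H, $2S-2P$      & 1.058 & $+10.46$ & $-2.86$ to $-4.62$ & $6\%$\\
H, $L_{1S}$     & 8.173 & $-325$   & $-22.9$ to $-37.0$ & $6\%$\\
D, $L_{1S}$     & 8.184 & $-325$   & $-22.9$ to $-37.0$ & $6\%$\\
He$^+$, $2S-2P$ & 14.04 & $+527$   & $-64.7$ to $-104.6$ & $13\%$\\ \hline
\end{tabular}
\end{center}
{\small a: total shifts, rounded from the compilation in \cite{LPS}; QED alone
reproduces each within 2 MHz\\
b: level shifts; the range corresponds to $1\ge\bar\sigma\ge0$}

\bigskip

\begin{center}
Table II. Comparison with recent Hydrogen data\\[2mm]
\begin{tabular}{lccc}\hline
{\it Version of the model} & {\it Quantity} & MA & {\it Experiment}\\
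 & & (kHz) & (kHz)\\ \hline
Cut--off of \cite{LPS} & $\delta L[6P]$ & $-500$ & $0.0(4.0)$\\
Penetrable core & $\delta L[6P]$ & $<-10^{7}$ & $0.0(4.0)$\\
Impenetrable core$^a$ & $\delta L[nS]-\delta L[3S]$ & $+520$ to $+560$
 & $-13(13)$\\ \hline
\end{tabular}
\end{center}
{\small a: $n=8,9,10$}

\end{document}
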